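\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{Dom}}
\title[Rationality by counting dimensions]{Rationality of affiliated operators by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

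\begin{document}
\begin{abstract}
Let $X_1,\ldots,X_d$ belong to a finite von Neumann algebra and have maximal $\Delta$.
Yin recently characterized the affiliated operators that are rational in this tuple, and deduced two further criteria in terms of dual systems.
We give a short, self-contained proof of all three results that makes no use of the free field.
Its main step is the inequality $\dim(V+VX_1+\cdots+VX_d)\geq d\dim V+1$ for nonzero finite-dimensional spaces $V$ of affiliated operators.
Linear algebra then shows that the spaces which contain $1$ and attain equality cover a division ring, and that this ring consists exactly of the rational operators.
\end{abstract}
\maketitle

\section{Introduction}

An affiliated operator is rational in a tuple $X$ if it can be built from $X$ and the scalars by sums, products and inverses.
Yin \cite[Theorems~1.4, 1.7 and~1.9]{Yin26} gave three criteria for rationality, one assuming only $\Delta(X)=d$ and two assuming the existence of dual operators.
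We reprove all three, with the same hypotheses and conclusions, using only basic facts about affiliated operators.

The problem goes back to Kronecker's theorem on Hankel matrices of finite rank, and to the analogue for free groups conjectured by Connes \cite[Section~IV.5]{Con94}.
Duchamp and Reutenauer \cite{DR97} settled the conjecture, Linnell \cite{Lin00} treated unbounded operators, and Miyagawa \cite{Miy22} treated free semicircular systems.
Yin's third criterion contains the criteria of Linnell and Miyagawa for affiliated operators.

The difficulty in Yin's first criterion is to know that the rational operators form a division ring.
In \cite{Yin26} this is taken from the theorem of Mai, Speicher and Yin \cite[Theorem~1.1]{MSY23} that they form a copy of the free field.
That theorem is proved with Cohn's theory of full matrices, including the structure of linear matrices and linearization.
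Jaikin-Zapirain \cite{JZ20} later gave a homological proof, through a criterion for a Sylvester rank function to equal the inner rank.
We obtain the division ring property directly, by the dimension count in Subsection~\ref{subsec:tight}.
The identification with the free field is neither needed nor proved here.

\subsection{The criterion under maximal \texorpdfstring{$\Delta$}{Delta}}
Fix a von Neumann algebra $\M$ with a faithful normal tracial state $\tau$, and a tuple $X=(X_1,\ldots,X_d)\in\M^d$ with $d\geq1$.
Let $U:=L^0(\M)$ be the $*$-algebra of affiliated operators.
It contains $H:=L^2(\M,\tau)$, whose inner product we take to be linear on the right.
An element $x\in\M$ acts on $H$ by left multiplication, and $\rho(x)$ is its action by right multiplication.
We write $\Omega$ for the vector $1\in H$, $P_\Omega$ for the projection onto $\C\Omega$, and $\F(H)$ for the bounded operators of finite rank.
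As in \cite{MSY23,Yin26}, the invariant $\Delta$ of Connes and Shlyakhtenko \cite{CS05} enters only through its maximality:
\[
 \Delta(X)=d\quad\Longleftrightarrow\quad
 \text{the equation }\sum_{i=1}^d[\rho(X_i),T_i]=0\text{ has no nonzero solution in }\F(H)^d.
\]

Let $\R$ be the \emph{division closure} of $\C\langle X_1,\ldots,X_d\rangle$ in $U$.
This is the smallest unital subalgebra that contains every $X_i$ and contains $v^{-1}$ whenever $v\in\R$ is invertible in $U$.
Its elements are the \emph{rational} operators.

All tensor products are algebraic and over $\C$.
Put $E:=U\otimes U^{\op}$ and $E_0:=\M\otimes\M^{\op}$, so that $E_0\subseteq H\otimes H\subseteq E$.
We omit the superscript $\op$ on elements.
Thus $(v\otimes w)(v'\otimes w')=vv'\otimes w'w$.
For $x\in U$ set
\[
 \nabla x:=x\otimes1-1\otimes x,\qquad\text{so that}\qquad (v\otimes w)\nabla x=vx\otimes w-v\otimes xw.
\]
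The map $k\mapsto k\nabla X_i$ is called $\Psi_i$ in \cite{Yin26}.

\begin{definition}
An element of $\M$ is \emph{regular} if it has an inverse in $U$.
A \emph{fraction pair} for $u\in U$ is a quadruple $Q=(s,a,b,t)$ in $\M$ with $s,t$ regular, $a=su$ and $b=ut$.
For such $Q$ and a linear operator $D$ on $H$, put
\[
 \gamma_Q:=a\otimes t-s\otimes b=(s\otimes t)\nabla u,\qquad
 \Gamma[Q,D]:=sDb-aDt,
\]
where $\Gamma[Q,D]$ is defined on the vectors $\xi$ with $b\xi,t\xi\in\dom D$.
\end{definition}

\begin{theorem}\label{thm:delta}
Assume that $\Delta(X)=d$, and let $u\in U$. These conditions are equivalent.
\begin{enumerate}
\item $u\in\R$.
\item The equation $\sum_ik_i\nabla X_i=\nabla u$ has a solution $(k_i)\in E^d$.
\item For each fraction pair $Q$ for $u$, the equation $\sum_i\ell_i\nabla X_i=\gamma_Q$ has a solution $(\ell_i)\in E^d$.
\item For some fraction pair $Q$ for $u$, the equation in \textup{(3)} has a solution in $E_0^d$.
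\item For some fraction pair $Q$ for $u$, the equation
\begin{equation}\label{eq:sum}
 \sum_{i=1}^d[\rho(X_i),T_i]=\Gamma[Q,P_\Omega]
\end{equation}
has a solution $(T_i)\in\F(H)^d$.
\item Some finite-dimensional subspace $V\subseteq U$ contains $1$ and $u$ and satisfies
\[
 \dim(V+VX_1+\cdots+VX_d)=d\dim V+1.
\]
\end{enumerate}
For given $u$ and $Q$, each equation in \textup{(2)--(5)} has at most one solution.
\end{theorem}

Apart from condition (6), this is \cite[Theorem~1.4]{Yin26}.
We have not found (6) in the literature, and it is the source of the simplification.
For $d=1$ and $u=p(X)q(X)^{-1}$, a suitable $V$ consists of the fractions with denominator $q(X)$ and numerator of degree at most $\max(\deg p,\deg q)$.

\begin{remark}
Our argument combines three known ideas.
Lemma~\ref{lem:inequality} builds a cycle from the left and right kernels of a linear matrix, as in \cite[Section~3.1]{MSY23}.
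The use of submodularity to combine extremal sets is Hamidoune's isoperimetric method \cite{Ham08}.
It was adapted to subspaces of division rings and algebras in \cite{Lec11,BSZ15,BL15}, where one mainly studies the smallest extremal subspaces; we take the union of all those containing $1$.
Finally, the use of an $\R$-linear map to pass from the tensor equation to rationality is from \cite[Subsection~2.2]{Yin26}.
\end{remark}

\subsection{The analytic criteria}
The following notions are Yin's variants of definitions of Voiculescu \cite{Voi98,Voi99}.

\begin{definition}
Call a linear operator $D$ on $H$ \emph{admissible} if $\M\Omega\subseteq\dom D\cap\dom D^*$.
Admissible operators $L_1,\ldots,L_d$ form a \emph{normalized liberation dual system} for $X$ if
\[
 [X_j,L_i]=\delta_{ij}[X_i,P_\Omega]\quad\text{for all }i,j,\qquad \sum_iL_i=P_\Omega
\]
on $\M\Omega$.
Admissible operators $D_1,\ldots,D_d$ form a \emph{dual system} for $X$ if $[X_j,D_i]=\delta_{ij}P_\Omega$ on $\M\Omega$ for all $i,j$.
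\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{Yin26}}]\label{thm:liberation}
Assume that $X_i-\lambda$ is regular for all $i$ and all $\lambda\in\C$, and that $(L_i)$ is a normalized liberation dual system for $X$.
For $u\in U$, these conditions are equivalent.
\begin{enumerate}
\item $u\in\R$.
\item Equation \eqref{eq:sum} is solvable in $\F(H)^d$ for some fraction pair $Q$ for $u$.
\item Equation \eqref{eq:sum} is solvable in $\F(H)^d$ for each fraction pair $Q$ for $u$.
\item For each fraction pair $Q$ for $u$, the system
\begin{equation}\label{eq:coordinates}
 [\rho(X_i),T_i]=\overline{\Gamma[Q,L_i]}\qquad(1\leq i\leq d)
\end{equation}
is solvable in $\F(H)^d$.
\end{enumerate}
For given $Q$, each of \eqref{eq:sum} and \eqref{eq:coordinates} has at most one solution in $\F(H)^d$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.9]{Yin26}}]\label{thm:dual}
Assume that $X_1,\ldots,X_d$ are normal, that $\M=W^*(X)$, and that $(D_i)$ is a dual system for $X$.
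For $u\in U$ and any fraction pair $Q$ for $u$, these conditions are equivalent.
\begin{enumerate}
\item $u\in\R$.
\item The operators $\Gamma[Q,D_1],\ldots,\Gamma[Q,D_d]$ have finite rank.
\item Their closures belong to $\F(H)$.
\end{enumerate}
In that case the rank of $\overline{\Gamma[Q,D_i]}$ does not depend on $Q$.
It is the tensor rank of the element $k_i$ in Theorem~\ref{thm:delta}\textup{(2)}.
\end{theorem}

In \cite{Yin26}, Theorem~\ref{thm:dual} is deduced from Theorem~\ref{thm:liberation} by constructing a liberation dual system, and the ranks for different fraction pairs are compared separately.
Here each theorem follows directly from Theorem~\ref{thm:delta} and one cancellation statement, Lemma~\ref{lem:extraction}.
Letting tensors act on dual operators, and the auxiliary operator $C$ in Section~\ref{sec:dual}, are devices that we keep from \cite{Yin26}.

\subsection{Organization}
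Section~\ref{sec:preliminaries} lists the standard facts we use.
Section~\ref{sec:delta} contains the dimension count and the proof of Theorem~\ref{thm:delta}.
Theorems~\ref{thm:liberation} and~\ref{thm:dual} are proved in Sections~\ref{sec:liberation} and~\ref{sec:dual}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Affiliated operators}
We need two facts; see \cite[Chapter~7]{AP18} and \cite[Chapter~8]{Luc02} for background.
\begin{itemize}
\item[(F1)] If $A\in M_n(U)$ is not invertible, then $Ah=0$ for some nonzero column $h$ over $U$, and $qA=0$ for some nonzero row $q$ over $U$.
\item[(F2)] Given $u_1,\ldots,u_m\in U$, there are regular $s,t\in\M$ with $su_j,u_jt\in\M$ for all $j$.
\end{itemize}
For (F1), recall that $M_n(U)=L^0(M_n(\M))$.
The projections onto $\ker A$ and $\ker A^*$ have equal trace, and $A$ is invertible when they vanish.
For (F2), take $s=(1+\sum_ju_ju_j^*)^{-1/2}$ and $t=(1+\sum_ju_j^*u_j)^{-1/2}$.

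By (F2), every $u\in U$ has a fraction pair.
Call $r=s\otimes t$ a \emph{denominator} if $s,t\in\M$ are regular.
Denominators are invertible in $E$.
By (F2) again, any finite subset of $E$ is carried into $E_0$ by left multiplication with a suitable denominator.

\subsection{Tensors and maximal \texorpdfstring{$\Delta$}{Delta}}
The formula $\Theta(v\otimes w)\xi:=\tau(w\xi)v$ defines the usual linear bijection $\Theta:H\otimes H\to\F(H)$.
The rank of $\Theta(k)$ is the \emph{tensor rank} of $k$, the least number of elementary tensors with sum $k$.
For $a,b,x\in\M$ and $k\in H\otimes H$, evaluation on elementary tensors gives
\begin{equation}\label{eq:theta}
 \Theta(1\otimes1)=P_\Omega,\qquad
 \Theta((a\otimes b)k)=a\Theta(k)b,\qquad
 \Theta(k\nabla x)=[\rho(x),\Theta(k)].
\end{equation}
In particular,
\begin{equation}\label{eq:theta-special}
 \Theta(\gamma_Q)=-\Gamma[Q,P_\Omega],\qquad
 [x,P_\Omega]=\Theta(\nabla x)=[\rho(x),P_\Omega].
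\end{equation}

\begin{lemma}\label{lem:independent}
$\Delta(X)=d$ if and only if $\sum_ik_i\nabla X_i=0$ has no nonzero solution in $E^d$.
\end{lemma}
\begin{proof}
By \eqref{eq:theta}, $\Delta(X)=d$ says that there is no nonzero solution in $(H\otimes H)^d$.
A nonzero solution in $E^d$ becomes a nonzero solution in $E_0^d$ after left multiplication by a suitable denominator.
\end{proof}

\section{The criterion under maximal \texorpdfstring{$\Delta$}{Delta}}\label{sec:delta}

In this section we assume that $\Delta(X)=d$.

\subsection{Tight subspaces}\label{subsec:tight}
Put $X_0:=1$.
For a finite-dimensional complex subspace $V\subseteq U$, define
\[
 K(V):=\Bigl\{(v_0,\ldots,v_d)\in V^{d+1}:\sum_{i=0}^dv_iX_i=0\Bigr\},\qquad
 \chi(V):=\dim V-\dim K(V).
\]
By rank and nullity, $\chi(V)=\dim(V+VX_1+\cdots+VX_d)-d\dim V$.
We call $V$ \emph{tight} if $\chi(V)=1$.
Thus condition (6) of Theorem~\ref{thm:delta} asks for a tight subspace containing $1$ and $u$.

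\begin{lemma}\label{lem:inequality}
If $V\neq0$, then $\chi(V)\geq1$.
\end{lemma}
\begin{proof}
Let the row $g=(g_1,\ldots,g_n)$ be a basis of $V$, and suppose that there is an injective linear map $\C^n\to K(V)$.
It has the form $c\mapsto(gA_0c,\ldots,gA_dc)$ with $A_i\in M_n(\C)$.
By injectivity, $\sum_{i=0}^dB_iA_i=1$ for some $B_i\in M_n(\C)$.

The matrix $A:=\sum_{i=0}^dA_iX_i$ satisfies $gA=0$, by the definition of $K(V)$.
So it is not invertible, and (F1) gives a nonzero column $h\in U^n$ with $Ah=0$.
Set $k_i:=\sum_jg_j\otimes(A_ih)_j$.
Since $\nabla X_0=0$,
\[
 \sum_{i=1}^dk_i\nabla X_i=\sum_{i=0}^dk_i\nabla X_i
 =\sum_j(gA)_j\otimes h_j-\sum_jg_j\otimes(Ah)_j=0.
\]
Lemma~\ref{lem:independent} gives $k_i=0$ for $i\geq1$.
As the $g_j$ are linearly independent, $A_ih=0$ for $i\geq1$.
Then also $A_0h=Ah=0$, and $h=\sum_iB_iA_ih=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tight}
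Let $V$ be tight.
\begin{enumerate}
\item[(a)] Let $\varphi:U\to U$ be a linear map with $\varphi(vX_i)=\varphi(v)X_i$ for all $v\in U$ and all $i$.
Then either $\varphi(V)=0$, or $\varphi$ is injective on $V$ and $\varphi(V)$ is tight.
\item[(b)] If $W$ is tight and $V\cap W\neq0$, then $V+W$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $N:=V\cap\ker\varphi$.
Applied coordinatewise, $\varphi$ maps $K(V)$ into $K(\varphi(V))$ with kernel $K(N)$.
Hence $\chi(\varphi(V))+\chi(N)\leq\chi(V)=1$.
If $\varphi(V)\neq0$, Lemma~\ref{lem:inequality} forces $N=0$ and $\chi(\varphi(V))=1$.

(b) We have $K(V)+K(W)\subseteq K(V+W)$ and $K(V)\cap K(W)=K(V\cap W)$.
Hence $\chi(V+W)+\chi(V\cap W)\leq\chi(V)+\chi(W)=2$.
Both terms on the left are at least $1$ by Lemma~\ref{lem:inequality}.
\end{proof}

Part (a) applies in particular to left multiplication by any element of $U$.

\begin{proposition}\label{prop:division}
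The algebra $\R$ is a division ring, and it is the union of the tight subspaces that contain $1$.
\end{proposition}
\begin{proof}
Let $G$ be this union.
The span of $1$ and $X_i$ has dimension at most $2$ and carries the relation $X_i\cdot X_0-1\cdot X_i=0$.
It is therefore tight by Lemma~\ref{lem:inequality}, and $1,X_1,\ldots,X_d\in G$.

Let $V,W$ be tight subspaces containing $1$, and take $0\neq v\in V$ and $w\in W$.
If $q\in U$ and $qv=0$, then Lemma~\ref{lem:tight}(a) gives $qV=0$, so $q=q\cdot1=0$.
Thus $v$ is invertible in $U$ by (F1).
By Lemma~\ref{lem:tight}, the spaces
\[
 V+W,\qquad V+vW,\qquad v^{-1}V
\]
are tight; for the second, note that $vW$ is tight and $v\in V\cap vW$.
All three contain $1$.
The first contains every linear combination of $v$ and $w$, the second contains $vw$, and the third contains $v^{-1}$.
So $G$ is a division algebra, and $\R\subseteq G$.
In particular every nonzero element of $\R$ is invertible in $U$, and hence in $\R$.

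Now $U$ is a right vector space over the division ring $\R$.
Projecting onto a complement of the subspace $\R$, we obtain
\begin{equation}\label{eq:phi}
 \text{a right $\R$-linear map }\varphi:U\to U\text{ with }\ker\varphi=\R.
\end{equation}
If $V$ is tight and contains $1$, then $\varphi$ is not injective on $V$.
Lemma~\ref{lem:tight}(a) gives $\varphi(V)=0$, that is, $V\subseteq\R$.
Hence $G=\R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:delta}}
\begin{proof}
Proposition~\ref{prop:division} gives $(1)\iff(6)$.

$(1)\implies(2)$.
Let $I:=\sum_iE\,\nabla X_i$, a left ideal of $E$.
The identities
\[
 \nabla(vw)=(v\otimes1)\nabla w+(1\otimes w)\nabla v,\qquad
 \nabla(v^{-1})=-(v^{-1}\otimes v^{-1})\nabla v
\]
show that $\{v\in U:\nabla v\in I\}$ is a unital subalgebra closed under the inverses that exist in $U$.
It contains every $X_i$, so it contains $\R$.

$(2)\implies(1)$.
Take $\varphi$ as in \eqref{eq:phi}.
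The linear map $E\to U$ given by $v\otimes w\mapsto\varphi(v)w$ vanishes on $I$, because $\varphi(vX_i)=\varphi(v)X_i$.
It sends $\nabla u$ to $\varphi(u)-\varphi(1)u=\varphi(u)$.
So $\nabla u\in I$ implies $u\in\ker\varphi=\R$.

$(2)\implies(3)$.
Take $\ell_i:=(s\otimes t)k_i$.

$(3)\implies(4)$.
Choose any $Q$ and a solution $(\ell_i)$, and then a denominator $r=s'\otimes t'$ with all $r\ell_i\in E_0$.
The tuple $(r\ell_i)$ solves the equation for the fraction pair $(s's,s'a,bt',tt')$.

$(4)\implies(5)$.
Take $T_i:=-\Theta(\ell_i)$ and use \eqref{eq:theta} and \eqref{eq:theta-special}.

$(5)\implies(2)$.
By the same identities, $k_i:=-(s\otimes t)^{-1}\Theta^{-1}(T_i)$ is a solution.

Uniqueness in (2)--(4) is Lemma~\ref{lem:independent}, and uniqueness in (5) is the hypothesis $\Delta(X)=d$.
\end{proof}

\section{The criterion for liberation dual systems}\label{sec:liberation}

We no longer assume that $\Delta(X)=d$.
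Let $\cL$ be the space of linear maps $D:\M\Omega\to H$ for which there is a linear map $D^\dagger:\M\Omega\to H$ with
\[
 \langle\eta,D\xi\rangle=\langle D^\dagger\eta,\xi\rangle\qquad(\xi,\eta\in\M\Omega).
\]
Admissible operators restrict to elements of $\cL$, and we identify a bounded operator with its restriction.
The space $\cL$ is stable under $\dagger$, and under composition on either side with $x$ or $\rho(x)$ for $x\in\M$.
It is a left $E_0$-module under $(a\otimes b)\cdot D:=aDb$.
The map $\Theta$ is $E_0$-linear by \eqref{eq:theta}, and on $\M\Omega$ we have
\[
 \nabla x\cdot D=[x,D],\qquad \gamma_Q\cdot D=-\Gamma[Q,D].
\]

It is enough to compute on $\M\Omega$, for the following reason.
If $D$ is admissible, then
\[
 \langle\eta,\Gamma[Q,D]\xi\rangle=\langle(b^*D^*s^*-t^*D^*a^*)\eta,\xi\rangle
 \qquad(\eta\in\M\Omega,\ \xi\in\dom\Gamma[Q,D]).
\]
So $\Gamma[Q,D]$ is admissible, and in particular closable.
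If it agrees on $\M\Omega$ with a bounded operator $T$, its closure extends the closure of $T|_{\M\Omega}$, which is defined everywhere.
Thus, for bounded $T$,
\begin{equation}\label{eq:closure}
 \overline{\Gamma[Q,D]}=T\quad\Longleftrightarrow\quad\Gamma[Q,D]=T\text{ on }\M\Omega.
\end{equation}

\begin{lemma}\label{lem:finite}
Let $D\in\cL$ and let $s,t\in\M$ be regular.
If $sDt$ has finite rank, then $D\in\F(H)$.
\end{lemma}
\begin{proof}
First let $S\in\cL$ have finite-dimensional range.
The functionals $\langle\eta,\cdot\,\rangle$ with $\eta\in\M\Omega$ separate the points of this range.
So it has a basis $(e_j)$ dual to such functionals $\langle\eta_j,\cdot\,\rangle$, and
\[
 S\xi=\sum_j\langle\eta_j,S\xi\rangle e_j=\sum_j\langle S^\dagger\eta_j,\xi\rangle e_j .
\]
Hence $S\in\F(H)$, and consequently $S^\dagger\in\F(H)$.

Since $s$ is injective, $Dt$ has finite rank, and therefore so does $(Dt)^\dagger=t^*D^\dagger$.
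Since $t^*$ is injective, $D^\dagger$ has finite rank.
Apply the first paragraph to $S=D^\dagger$.
\end{proof}

\begin{lemma}\label{lem:extraction}
Let $D\in\cL$ satisfy $[X_j,D]=\Theta(c_j)$ with $c_1,\ldots,c_d\in E_0$.
If $k_1,\ldots,k_d\in E$ and $\ell:=\sum_jk_j\nabla X_j$ lies in $E_0$, then
\[
 h:=\sum_jk_jc_j\in H\otimes H\qquad\text{and}\qquad \ell\cdot D=\Theta(h).
\]
\end{lemma}
\begin{proof}
Choose a denominator $r$ with all $rk_j\in E_0$. Then
\[
 r\cdot(\ell\cdot D)=\sum_j(rk_j)\cdot[X_j,D]=\Theta(rh),
\]
which has finite rank.
By Lemma~\ref{lem:finite}, $\ell\cdot D=\Theta(h')$ for some $h'\in H\otimes H$.
Now $\Theta(rh')=\Theta(rh)$, so $rh'=rh$ and $h'=h$.
\end{proof}

\begin{lemma}\label{lem:slices}
Let $x\in\M$ be such that $x-\lambda$ is regular for all $\lambda\in\C$, and let $N$ be either $0$ or $H$.
If $k\in E$ and $k\nabla x\in N\otimes N$, then $k\in N\otimes N$.
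\end{lemma}
\begin{proof}
As $f$ ranges over the linear functionals on $U$ that vanish on $N$, the elements $(f\otimes\id)(k)$ form a finite-dimensional subspace $W\subseteq U$.
For such $f$, the functional $f'(v):=f(vx)$ also vanishes on $N$, and
\[
 0=(f\otimes\id)(k\nabla x)=(f'\otimes\id)(k)-x\,(f\otimes\id)(k).
\]
So $xW\subseteq W$.
Left multiplication by $x$ has no eigenvector in $U$, hence $W=0$.
This means that $k\in N\otimes U$.
Symmetrically $k\in U\otimes N$, and the two spaces intersect in $N\otimes N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liberation}]
By \eqref{eq:theta-special}, Lemma~\ref{lem:extraction} applies to $D=L_i$ with $c_j=\delta_{ij}\nabla X_i$.
Together with Lemma~\ref{lem:slices} for $N=H$, it shows that for all $k_1,\ldots,k_d\in E$,
\begin{equation}\label{eq:liberation-extraction}
 \ell=\sum_jk_j\nabla X_j\in E_0\quad\Longrightarrow\quad
 k_i\in H\otimes H\ \text{ and }\ \ell\cdot L_i=\Theta(k_i\nabla X_i).
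\end{equation}
If $\ell=0$, this gives $k_i\nabla X_i=0$, so $k_i=0$ by Lemma~\ref{lem:slices} for $N=0$.
Hence $\Delta(X)=d$ by Lemma~\ref{lem:independent}.
Theorem~\ref{thm:delta} now gives $(2)\implies(1)$ and uniqueness for \eqref{eq:sum}.

$(1)\implies(4)$.
By Theorem~\ref{thm:delta}(3), $\gamma_Q=\sum_j\ell_j\nabla X_j$ for some $\ell_j\in E$.
By \eqref{eq:liberation-extraction} we may put $T_i:=-\Theta(\ell_i)\in\F(H)$, and on $\M\Omega$
\[
 \Gamma[Q,L_i]=-\gamma_Q\cdot L_i=-\Theta(\ell_i\nabla X_i)=[\rho(X_i),T_i].
\]
Now use \eqref{eq:closure}.

$(4)\implies(3)$.
On $\M\Omega$ we have $\sum_i\Gamma[Q,L_i]=\Gamma[Q,P_\Omega]$.
So every solution of \eqref{eq:coordinates} solves \eqref{eq:sum}.
This also gives uniqueness for \eqref{eq:coordinates}.

Finally, $(3)\implies(2)$ holds because $u$ has a fraction pair.
\end{proof}

\section{The criterion for dual systems}\label{sec:dual}

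Normality is needed only for the following form of Fuglede's theorem, which is also used in \cite[Section~5]{Yin26}.
We prove it by Rosenblum's argument \cite{Ros58}.

\begin{lemma}\label{lem:fuglede}
Assume that $X_1,\ldots,X_d$ are normal and that $\M=W^*(X)$.
If $C\in\cL$ commutes with every $X_j$, then it commutes with every element of $\M$.
\end{lemma}
\begin{proof}
The bilinear form $B(x,y):=\langle x^*\Omega,Cy\Omega\rangle=\langle C^\dagger x^*\Omega,y\Omega\rangle$ on $\M$ is $\|\cdot\|_2$-continuous in each variable.
By the uniform boundedness principle, it is jointly bounded for the operator norm.
An element $a\in\M$ commutes with $C$ exactly when $B(xa,y)=B(x,ay)$ for all $x,y\in\M$.
These elements therefore form a unital subalgebra $\mathcal N$ that is $\|\cdot\|_2$-closed in $\M$, and hence norm closed.

Let $a\in\mathcal N$ be normal, and fix $x,y\in\M$.
For $z\in\C$ we have $e^{\bar za}\in\mathcal N$, so
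\[
 f(z):=B\bigl(xe^{za^*},e^{-za^*}y\bigr)=B(xw_z,w_z^*y),\qquad\text{where }w_z:=e^{za^*-\bar za}.
\]
Each $w_z$ is unitary, so the entire function $f$ is bounded, hence constant.
The equation $f'(0)=0$ reads $B(xa^*,y)=B(x,a^*y)$.
Thus $a^*\in\mathcal N$.
It follows that $\mathcal N$ contains the unital $*$-algebra generated by $X$, which is $\|\cdot\|_2$-dense in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Lemma~\ref{lem:extraction}, applied to $D=D_i$ with $c_j=\delta_{ij}1\otimes1$, shows that for all $k_1,\ldots,k_d\in E$,
\begin{equation}\label{eq:dual-extraction}
 \ell=\sum_jk_j\nabla X_j\in E_0\quad\Longrightarrow\quad
 k_i\in H\otimes H\ \text{ and }\ \ell\cdot D_i=\Theta(k_i).
\end{equation}
The case $\ell=0$ and Lemma~\ref{lem:independent} give $\Delta(X)=d$.
Write $Q=(s,a,b,t)$.

$(1)\implies(3)$.
Let $(k_i)$ be as in Theorem~\ref{thm:delta}(2), so that $\gamma_Q=\sum_j(s\otimes t)k_j\nabla X_j$.
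By \eqref{eq:dual-extraction} and \eqref{eq:closure},
\[
 \overline{\Gamma[Q,D_i]}=-\Theta\bigl((s\otimes t)k_i\bigr)\in\F(H).
\]
Since $v\mapsto sv$ and $w\mapsto wt$ are linear bijections of $U$, the tensors $(s\otimes t)k_i$ and $k_i$ have the same tensor rank.
This proves the statement about ranks.

$(3)\implies(2)$ follows by restriction.

$(2)\implies(1)$.
By Lemma~\ref{lem:finite} with trivial denominators, $\Gamma[Q,D_i]$ agrees on $\M\Omega$ with some $T_i\in\F(H)$.
Put
\[
 C:=\sum_i[\rho(X_i),D_i]-P_\Omega\in\cL.
\]
Left and right multiplications commute, so \eqref{eq:theta-special} gives
\[
 [X_j,C]=\sum_i\bigl[\rho(X_i),[X_j,D_i]\bigr]-[X_j,P_\Omega]=[\rho(X_j),P_\Omega]-[X_j,P_\Omega]=0.
\]
By Lemma~\ref{lem:fuglede}, $C$ commutes with $b$ and $t$.
As $sb=sut=at$, we obtain on $\M\Omega$
\[
 \sum_i[\rho(X_i),T_i]-\Gamma[Q,P_\Omega]=sCb-aCt=(sb-at)C=0.
\]
So $(T_i)$ solves \eqref{eq:sum}, and $u\in\R$ by Theorem~\ref{thm:delta}.
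\end{proof}

\end{document}
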